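\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{Scl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\newcommand{\Lang}{\mathcal L}
\newcommand{\LP}{\mathcal L_P}
\newcommand{\M}{\mathbb M}
\newcommand{\K}{\mathbb K}
\newcommand{\Tnd}{T^{nd}}
\newcommand{\bv}{\bar b}
\newcommand{\cv}{\bar c}
\newcommand{\ev}{\bar e}
\newcommand{\gv}{\bar g}
\newcommand{\intro}[1]{\textbf{#1}}
\newcommand{\Case}[1]{\par\smallskip\noindent\textsc{Case #1.}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{proviso}{Proviso}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
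\newtheorem{remark}[lemma]{Remark}

\title{Interpolation, matroids, and dense pairs\\ of first-order structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An existential matroid is a definable pregeometry in which generic types have
generic extensions. Fornasiero proved that, if a complete theory expanding an
integral domain has such a matroid, then the theory of its proper, dense, closed
pairs is consistent, complete and near model complete, and again has a unique
existential matroid.

We give a short self-contained proof. The main step, that the larger structure is
not small over the smaller one, is reduced to the uniqueness of polynomial
interpolation. The same proof covers dense tuples of any finite length, with no
iteration.
\end{abstract}

\tableofcontents

\section{Introduction}

A pregeometry $\cl$ on a monster model of a complete theory $T$ is an existential
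matroid~\cite{F} if dependence is witnessed by formulae, generic elements exist,
and generic types extend to generic types over larger sets. Examples are algebraic
closure in real closed, $p$-adically closed or algebraically closed fields, and
differential-algebraic closure in differentially closed fields of
characteristic~$0$.

Assume that $T$ expands the theory of integral domains and has an existential
matroid. Let $T^d$ be the theory of models of $T$ with a predicate $P$ for a proper,
dense, $\cl$-closed subset. The main theorem of Fornasiero's article~\cite{F} says
that $T^d$ is consistent and complete. It comes with three complements: every
formula is equivalent to a Boolean combination of formulae of $T$ preceded by
existential quantifiers over~$P$; the theory $T^d$ has a unique existential
matroid; and the theories of dense tuples are also complete, with a unique
existential matroid. We prove all these statements under the same hypotheses,
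using only basic model theory and the elementary properties of rank in a matroid.

The difficulty lies in the \emph{extension property}: a saturated pair is not the
closure of $P$ and finitely many further elements. The general treatments of lovely
pairs and their relatives \cite{BV,F-lovely,BHK} take a property of this kind as an
axiom, whereas here it must be deduced from properness. For o-minimal structures
this is due to van den Dries \cite[\S1]{vdD}. The only deduction we know for
existential matroids is \cite[8.6--8.14]{F}.\footnote{Numbers and comparisons refer
to the text of \cite{F} on arXiv, marked Version 2.8.} It uses multivalued
functions with zero-dimensional values, weak density, the fibre inequalities for
dimension, and the calculus of independence, and it refers to \cite{vdD} for the
passage from one parameter to several.

We replace that development with one count (Lemma~\ref{lem:interpolation}). As in
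\cite{vdD,F}, we evaluate a polynomial with coefficients in $P$ at a point $b$
outside~$P$. The new step is to evaluate the same polynomial at $m+1$ conjugates of
$b$ over~$P$. If the extension property failed, then, for a suitable~$m$, all these
values would depend on the same $m$ elements of~$P$. But they determine the $m+1$
coefficients of the polynomial, which can be chosen independent.

The second simplification concerns tuples. In \cite[\S13]{F} they are obtained by
iterating $T\mapsto T^d$, which first requires a structure theorem for the sets
definable in a pair. We run a single back-and-forth argument, on finite bases
adapted to the whole chain of predicates. It has two cases, whatever the length of
the chain. Completeness, the description of formulae (now also for tuples), and the
existential matroid each follow from it directly.

The remaining ingredients are adapted from earlier work, and are credited where
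they appear. The other topics of \cite{F}, such as imaginaries, d-minimality and
connected groups, are not treated here.

\section{Notations and conventions}

Throughout, $T$ is a complete $\Lang$-theory with infinite models, expanding the
theory of (commutative) integral domains, and $|T|$ is the number of
$\Lang$-formulae. We fix a monster model $\M$ of~$T$, saturated and strongly
homogeneous in some cardinal $\kappa>|T|$.

Tuples are finite unless we say otherwise, and juxtaposition denotes union or
concatenation. The operators $\acl$ and $\dcl$ always refer to~$\Lang$. We write
$\tp_\Lang$ and $\equiv^\Lang$ for $\Lang$-types and their equality.

\section{Matroids}\label{sec:matroids}

By a \intro{matroid} we mean a finitary closure operator $\cl$ with the exchange
property. It has the usual notions of independence, basis and rank~$\rk$. We will
often use that a sequence is independent over $C$ as soon as each term lies outside
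the closure of $C$ and the preceding terms.

\begin{definition}[{\cite[\S3.1]{F}}]
Let $\cl$ be a matroid on~$\M$. A formula $\phi(x,\bar y)$ without parameters is
\intro{narrow} if $\M\models\phi(a,\bv)$ always implies $a\in\cl(\bv)$. The matroid
is \intro{existential} if it has the following properties.
\begin{description}
\item[Definability:] Every element of $\cl(B)$ satisfies a narrow formula with
parameters in~$B$.
\item[Existence:] If $|BC|<\kappa$ and $a\notin\cl(B)$, then some $a'\equiv_B a$
lies outside $\cl(BC)$.
\item[Non-triviality:] $\cl(\emptyset)\neq\M$.\footnote{The matroid excluded in
\cite{F} is the one of rank $0$, for which any two sets are independent; its
defining formula is misprinted there.}
\end{description}
\end{definition}

\begin{proviso}
From now on, $\cl$ is an existential matroid on~$\M$.
\end{proviso}

The last two axioms give $\cl(C)\neq\M$ whenever $|C|<\kappa$. Existence also gives
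$\acl(B)\subseteq\cl(B)$: take for $C$ the finite set of conjugates of an algebraic
element.

In an arbitrary model $\K$ of~$T$, let $\cl(X)$ be the set of elements of $\K$
satisfying a narrow formula with parameters in~$X$. Every finite tuple of $\K$ has
the type of a tuple of~$\M$, so this is again a matroid containing $\acl$. The
relation $a\in\cl(X)$ is invariant under partial elementary maps, and in particular
under elementary extensions. We call $X\subseteq\K$ \intro{closed} if $\cl(X)=X$.
Closed sets are subrings.

A complete $\Lang$-type $q(x)$ over $C$ is \intro{generic} if its realisations lie
outside $\cl(C)$. Moving the parameters to~$\M$, we see that there is a generic type
over every finite subset of~$\K$, and that each such type has a generic extension to
any larger finite set.

\begin{remark}\label{rem:type}
Expand $\K$ by a predicate for a subset~$A$. Then $\cl(AC)$ is the union of the sets
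defined by the formulae
\[
\exists\bar z\in A\ \ \phi(x,\cv,\bar z),\qquad
\phi\text{ narrow},\quad \cv\subseteq C,
\]
where $\bar z$ may be empty. Hence ``$x\notin\cl(AC)$'' is a partial type over $C$
in the expanded language.
\end{remark}

\subsection{Dimension}

We only need to recognise the definable subsets of $\K$ of dimension~$1$. The
criterion comes from Dolich, Miller and Steinhorn~\cite{DMS}; see also
\cite[\S3.2]{F} and~\cite{JY}.

\begin{definition}
An $\Lang$-definable set $U\subseteq\K$ is \intro{large} if there is no $t\in\K$ for
which $(x,y)\mapsto x+ty$ is injective on~$U^2$.
\end{definition}

This is a first-order condition on the parameters of~$U$, and it is invariant under
translation of~$U$.

\begin{lemma}\label{lem:large}
Let $\K\models T$, and let $U\subseteq\K$ be definable over~$C$.
\begin{enumerate}
\item If $U$ is large, then $\cl(U)=\K$.
\item If $U\not\subseteq\cl(C)$, then $U$ is large.
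\end{enumerate}
In particular, every formula in a generic type defines a large set.
\end{lemma}

\begin{proof}
(1) Given $t\in\K$, take $(x,y)\neq(x',y')$ in $U^2$ with $x+ty=x'+ty'$. Then
$y\neq y'$, so $t$ is the only solution of this equation, and $t\in\dcl(U)$.

(2) Let $u\in U\setminus\cl(C)$. We may assume that $C$ is finite and, after moving
$uC$ to~$\M$, that $\K=\M$. Given~$t$, two applications of Existence yield
$x,y\in U$ independent over~$Ct$. If the map in question were injective, both $x$
and $y$ would be definable over $Ct$ from the single element $x+ty$, which is
impossible.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $C\subseteq\M$ be finite. A $C$-definable set $U\subseteq\M$ is large iff
$U\not\subseteq\cl(C)$, that is, iff $U$ has dimension $1$ in the sense of~\cite{F}.
Moreover, $\M$ has no existential matroid other than~$\cl$.
\end{corollary}

\begin{proof}
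The equivalence follows from the lemma, since $\cl(C)\neq\M$. Together with
Definability, it shows that $\cl(C)$ is the union of the $C$-definable sets that are
not large. This description does not mention~$\cl$.
\end{proof}

\section{Density}

\begin{definition}
A subset of $\K\models T$ is \intro{dense} if it meets every large
$\Lang$-definable subset of~$\K$ (parameters from $\K$ being allowed).
\end{definition}

By Corollary~\ref{cor:unique}, this is the notion of density used in \cite[\S7]{F}.

\begin{remark}\label{rem:elementary}
A dense closed set $X$ is an elementary substructure of~$\K$, by the Tarski--Vaught
test: an $X$-definable subset of $\K$ is either large or contained in $\cl(X)=X$.
\end{remark}

The next construction is that of \cite[\S7]{F}. Lemma~\ref{lem:large}(1) allows us
to carry it out without saturated models or elementary chains.

\begin{lemma}\label{lem:dense}
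For every $n$ there are $\K\models T$, a dense set $X\subseteq\K$, and
$b_1,\dots,b_n\in\K$ independent over~$X$.
\end{lemma}

\begin{proof}
Let $\lambda:=|T|$. Since $\M$ has rank at least~$\kappa$, there is $\K\prec\M$
whose cardinality and rank are both~$\lambda$. Take $b_1,\dots,b_n\in\K$
independent, and list the large definable subsets of $\K$ as
$(U_\alpha)_{\alpha<\lambda}$. Each has rank $\lambda$ by Lemma~\ref{lem:large}(1),
so we can choose recursively
\[
x_\alpha\in U_\alpha\setminus
\cl\bigl(\{b_1,\dots,b_n\}\cup\{x_\beta:\beta<\alpha\}\bigr).
\]
The sequence $b_1,\dots,b_n,x_0,x_1,\dots$ is independent. Put
$X:=\{x_\alpha:\alpha<\lambda\}$.
\end{proof}

\section{Dense pairs and tuples}

Completeness for dense pairs goes back to Robinson~\cite{Robinson} in the case of
real closed fields. Macintyre~\cite{Macintyre} placed that result in an abstract
setting, and van den Dries~\cite{vdD} proved it, with a description of the definable
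sets, for o-minimal expansions of ordered groups. We now state Fornasiero's
generalisation, for pairs and tuples together. Pairs are the case $n=1$.

\begin{definition}
Fix $n\geq1$, and let $\LP$ be $\Lang$ with new unary predicates $P_1,\dots,P_n$.
The models of $\Tnd$ are the expansions of models $\K$ of $T$ in which
\[
P_1\subsetneq P_2\subsetneq\dots\subsetneq P_n\subsetneq\K,
\]
each $P_i$ is closed, and $P_1$ is dense in~$\K$. We write $T^d:=T^{1d}$, and we set
$P_0:=\emptyset$ and $P_{n+1}:=\K$.
\end{definition}

Closedness is expressed by one axiom for each narrow formula, and density by one
axiom for each $\Lang$-formula. By Remark~\ref{rem:elementary} we have
$P_1\prec\dots\prec P_n\prec\K$, so these are the theories of
\cite[\S8, \S13]{F}.\footnote{In \cite[\S13]{F}, too, density is meant in the
largest model of the chain, as the identity $T^{1d}=T^d$ stated there shows.}

\begin{lemma}\label{lem:consistent}
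$\Tnd$ has a model.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:dense}, put $P_i:=\cl(Xb_1\dots b_{i-1})$ for $1\leq i\leq n$.
Then $b_i\in P_{i+1}\setminus P_i$.
\end{proof}

\begin{thm}[{\cite[8.3 and \S13]{F}}]\label{thm:complete}
The theory $\Tnd$ is complete.
\end{thm}

\begin{definition}
A \intro{basic} formula is one of the form
\[
\exists\bar y_1\in P_1\ \dots\ \exists\bar y_n\in P_n\ \
\psi(\bar x,\bar y_1,\dots,\bar y_n),
\]
with $\psi$ in the language~$\Lang$.
\end{definition}

\begin{thm}[{\cite[8.5]{F} for $n=1$}]\label{thm:basic}
Modulo $\Tnd$, every $\LP$-formula can be written as a Boolean combination of basic
formulae, without introducing new parameters.
\end{thm}

\begin{thm}[{\cite[\S8.4 and \S13]{F}}]\label{thm:scl}
On a monster model of $\Tnd$, the \intro{small closure} $\scl(X):=\cl(P_nX)$ is an
existential matroid, and it is the only one.
\end{thm}

The proofs occupy \S\ref{sec:proof} and \S\ref{sec:scl}. They rest on the two lemmas
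of the next subsection.

\subsection{Small sets}

Call a set small over $A$ if it is contained in $\cl(A\cv)$ for some finite
tuple~$\cv$. The following lemma is the main step; it does not use density.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $A\subsetneq B$ be closed subsets of $\K\models T$. Assume that $A$ has infinite
rank and that $\langle\K,B,A\rangle$ is $\omega$-saturated. Then $B$ is not small
over~$A$.
\end{lemma}

\begin{proof}
Suppose that $B\subseteq\cl(A\cv)$. By saturation, finitely many of the formulae in
Remark~\ref{rem:type} cover~$B$. So there is $m$ such that
\begin{equation}\label{eq:bound}
\text{every element of $B$ lies in $\cl(\cv\,\ev)$ for some $\ev\in A^m$.}
\end{equation}
Take $b\in B\setminus A$; then $b\notin\acl(A)$. Hence, in some elementary extension
of the $\Lang$-structure~$\K$, there are realisations $b_0\cv_0,\dots,b_m\cv_m$ of
$\tp_\Lang(b\cv/A)$ with $b_0,\dots,b_m$ distinct. Let $D$ be the finite set of all
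their entries. Since $A$ has infinite rank, it contains $a_0,\dots,a_m$ independent
over~$D$. Put
\[
p(X):=a_0+a_1X+\dots+a_mX^m .
\]

As $B$ is a ring, $p(b)\in B$. By \eqref{eq:bound}, there are $\ev\in A^m$ and a
narrow $\phi$ such that $\phi(p(b),\cv,\ev)$ holds. This is an $\Lang$-statement
about $b\cv$ with parameters in~$A$, so it also holds of each $b_j\cv_j$. Thus
\[
p(b_0),\dots,p(b_m)\in\cl(D\ev).
\]
Over an integral domain, a polynomial of degree at most $m$ is determined by its
values at $m+1$ distinct points. Therefore
\[
a_0,\dots,a_m\in\dcl\bigl(b_0,\dots,b_m,p(b_0),\dots,p(b_m)\bigr)
\subseteq\cl(D\ev),
\]
and $m+1=\rk(a_0\dots a_m/D)\leq\rk(\ev/D)\leq m$, a contradiction.
\end{proof}

A standard translation argument now gives the density and extension properties of
lovely pairs, at every level of the chain.

\begin{lemma}\label{lem:realise}
Let $\K\models\Tnd$ be $\omega$-saturated, let $C\subseteq\K$ be finite, and let
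$0\leq i\leq n$. Every generic $\Lang$-type $q$ over $C$ is realised in
$P_{i+1}\setminus\cl(P_iC)$.
\end{lemma}

\begin{proof}
Each formula of $q$ defines a large set, which meets~$P_1$. By saturation $q$ is
realised in~$P_1$. This is the case $i=0$. As $C$ is arbitrary, it also shows that
$P_1$ has infinite rank.

Let $i\geq1$. By saturation and Remark~\ref{rem:type}, it suffices to show that every
large set $U$ meets $P_{i+1}\setminus\cl(P_iC)$. Lemma~\ref{lem:interpolation} gives
$b\in P_{i+1}\setminus\cl(P_iC)$, and density gives $a\in P_1\cap(U-b)$. Then $a+b$
is in $U\cap P_{i+1}$. It is not in $\cl(P_iC)$, because $a$ is and $b$ is not.
\end{proof}

\subsection{Proof of Theorems \ref{thm:complete} and \ref{thm:basic}}
\label{sec:proof}

The method descends from the back-and-forth for beautiful and lovely pairs
\cite{Poizat,BPV,BV,Boxall}; the versions closest to ours are \cite[8.16]{F} and
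\cite[\S3.2, \S4.1]{F-lovely}. In place of their $P$-independent sets we use finite
bases adapted to the chain.

\begin{definition}
A \intro{system} in $\K\models\Tnd$ is a sequence $\gv=(\gv_0,\dots,\gv_n)$ of
finite, possibly empty, tuples with $\gv_i\subseteq P_{i+1}$. It \intro{spans} $C$
if $C\subseteq\cl(\gv)$. It is a \intro{frame} if each $\gv_i$ is independent
over~$P_i$. Its \intro{size} is $(|\gv_n|,\dots,|\gv_0|)$; sizes are well-ordered
lexicographically.
\end{definition}

Every finite set is spanned by some system: list it in~$\gv_n$.

\begin{lemma}\label{lem:frame}
\begin{enumerate}
\item A system of least size among those spanning a given finite set is a frame.
\item If $\gv$ is a frame and $1\leq i\leq n$, then
$\cl(\gv)\cap P_i=\cl(\gv_0\dots\gv_{i-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that an entry of $\gv_i$ lies in the closure of the other entries of
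$\gv_i$ and a tuple $\ev\subseteq P_i$. Delete that entry and append $\ev$ to
$\gv_{i-1}$ (if $i=0$ there is nothing to append). The size drops, and the new
system spans the old one.

(2) The inclusion $\supseteq$ holds because $P_i$ is closed. The tuple
$\gv_i\dots\gv_n$ is independent over~$P_i$, since each $\gv_j$ with $j\geq i$ is
independent over~$P_j$, which contains $P_i$ and the earlier blocks. Given
$x\in\cl(\gv)\cap P_i$, take a minimal subtuple $\bar h$ of $\gv_i\dots\gv_n$ with
$x\in\cl(\gv_0\dots\gv_{i-1}\bar h)$. By exchange, any entry of $\bar h$ would lie
in the closure of $P_i$ and the other entries. So $\bar h$ is empty.
\end{proof}

\begin{proposition}\label{prop:bf}
Let $\K$ and $\K'$ be $\omega$-saturated models of $\Tnd$. Let $\Gamma$ be the set
of partial $\Lang$-elementary maps $f\colon D\to\K'$, with $D\subseteq\K$ finite,
for which there is a frame $\gv$ such that
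\[
\gv\subseteq D\subseteq\cl(\gv)\qquad\text{and}\qquad
f(\gv)\text{ is a frame in }\K'.
\]
Then every $f\in\Gamma$ is $\LP$-elementary.
\end{proposition}

\begin{proof}
Write $P'_i$ for the predicates of~$\K'$. Lemma~\ref{lem:frame}(2), applied to $\gv$
and to $f(\gv)$, shows that $x\in P_i$ iff $f(x)\in P'_i$, for all $x\in D$. So it
suffices to show that $\Gamma$ is a back-and-forth system. Its definition is
symmetric in $\K$ and~$\K'$, and we only need to go forth.

We prove by induction on $i\leq n+1$ that, for all $f\in\Gamma$ and $d\in P_i$, some
extension of $f$ in $\Gamma$ is defined at~$d$. For $i=0$ this is vacuous. Assume it
for~$i$, and let $d\in P_{i+1}$.

\Case{1} $d\in\cl(P_iD)$. By the inductive hypothesis we can add finitely many
elements of $P_i$ to the domain, so we may assume that $d\in\cl(D)$. Send $d$ to any
realisation of $f(\tp_\Lang(d/D))$ in~$\K'$, and keep the frame.

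\Case{2} $d\notin\cl(P_iD)$. Then $f(\tp_\Lang(d/D))$ is generic. By
Lemma~\ref{lem:realise} it has a realisation
$d'\in P'_{i+1}\setminus\cl(P'_if(D))$. Send $d$ to~$d'$. Appending $d$ to $\gv_i$
and $d'$ to $f(\gv_i)$ gives frames on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Since $T$ is complete, the empty map belongs to~$\Gamma$. Hence any two
$\omega$-saturated models of $\Tnd$ are elementarily equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
We regard parameters as further free variables. Let $\cv$ and $\cv'$ be tuples in
$\omega$-saturated models $\K$ and $\K'$ that satisfy the same basic formulae. By
compactness, it suffices to show that they have the same $\LP$-type.

For every system $\gv$ in $\K$ there is a system $\gv'$ in~$\K'$, of the same size,
with $\cv\gv\equiv^\Lang\cv'\gv'$. Indeed, for $\psi\in\tp_\Lang(\cv\gv)$ the
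formula
\[
\exists\bar y_0\in P_1\ \dots\ \exists\bar y_{n-1}\in P_n\ \
\bigl(\exists\bar y_n\ \psi(\bar x,\bar y_0,\dots,\bar y_n)\bigr)
\]
is basic and true of~$\cv$, hence of~$\cv'$, and $\K'$ is $\omega$-saturated. If
$\gv$ spans~$\cv$, then $\gv'$ spans~$\cv'$. The same holds with the two sides
exchanged, so the systems spanning $\cv$ and those spanning $\cv'$ have the same
sizes.

Now take $\gv$ of least size spanning~$\cv$. Then $\gv'$ is of least size
spanning~$\cv'$, and both are frames by Lemma~\ref{lem:frame}(1). The map
$\cv\gv\mapsto\cv'\gv'$ belongs to~$\Gamma$, and so is $\LP$-elementary.
\end{proof}

\subsection{Additional facts}

We recover the usual description of types of real tuples in a pair; it is not needed
later. In a model of~$T^d$, a possibly infinite tuple $\cv$ is
\intro{$P$-independent} if every subtuple that is independent over $\cv\cap P_1$
remains independent over~$P_1$.

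\begin{corollary}[{cf.\ \cite[8.16]{F}}]
Let $\cv$ and $\cv'$ be $P$-independent tuples in models of~$T^d$. If they have the
same $\Lang$-type and the same coordinates in the predicate, then they have the same
$\LP$-type.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:type}, we may pass to $\omega$-saturated extensions. Choose a
basis $G_0$ of $\cv\cap P_1$ and a basis $G_1$ of $\cv$ over~$G_0$. The
corresponding parts of $\cv'$ are bases of the same kind. By $P$-independence,
finite parts of $G_0$ and $G_1$ form frames, and so do their images. Hence every
finite restriction of $\cv\mapsto\cv'$ extends to a member of~$\Gamma$.
\end{proof}

\subsection{The small closure}\label{sec:scl}

\begin{proof}[Proof of Theorem~\ref{thm:scl}]
The operator $\scl$ is a matroid, being the localisation of $\cl$ at~$P_n$. It is
definable by Remark~\ref{rem:type}, and non-trivial because $\scl(\emptyset)=P_n$.

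For Existence, let $a\notin\scl(B)$ and let $C$ be given. We must realise the
$\LP$-type of $a$ over $B$ outside $\scl(BC)$. By saturation and
Remark~\ref{rem:type}, we may assume that $B$ and $C$ are finite. Let $\gv$ be a
system of least size spanning~$B$; it is a frame. Any basis of $B$ over $P_n$ is the
last block of a system spanning~$B$, so $|\gv_n|\leq\rk(B/P_n)$. As
$B\subseteq\cl(P_n\gv_n)$, it follows that $\scl(\gv)=\scl(B)$. Hence
$a\notin\cl(P_nB\gv)$.

Extend $\tp_\Lang(a/B\gv)$ to a generic type over $BC\gv$. By
Lemma~\ref{lem:realise}, this type has a realisation $a'\notin\cl(P_nBC\gv)$.
Appending either $a$ or $a'$ to $\gv_n$ gives a frame. So the map that fixes $B\gv$
and sends $a$ to $a'$ is in~$\Gamma$, and $a'$ is as required.

Uniqueness is Corollary~\ref{cor:unique}, applied to the complete theory $\Tnd$.
\end{proof}

In particular, one can form dense pairs of models of $\Tnd$. Their identification
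with longer tuples is the means of proof in \cite[\S13]{F}; here it is a
consequence.

\begin{corollary}
With the new predicate named $P_{n+1}$, the theories $(\Tnd)^d$ and $T^{(n+1)d}$
have the same models.
\end{corollary}

\begin{proof}
In a model of $(\Tnd)^d$, the new predicate defines a proper $\scl$-closed set~$Q$.
Thus $Q$ is $\cl$-closed and contains~$P_n$. By Remark~\ref{rem:elementary}, applied
to $\Tnd$, it is an elementary $\LP$-substructure, so $Q\neq P_n$. Hence $(\Tnd)^d$
implies $T^{(n+1)d}$. The first theory is consistent by Lemma~\ref{lem:consistent},
and the second is complete by Theorem~\ref{thm:complete}.
\end{proof}

\end{document}
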